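\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hn}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Diss}{{\rm Diss}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\res}{\mathop{\llcorner}}

\title[Crack growth in elasto-plastic materials]
{Crack growth in elasto-plastic materials\\
without topological restrictions:\\
existence and intermittency results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variational model of Dal Maso and Toader for quasi-static
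crack growth in an elastic--perfectly plastic material, in the
generalized anti-plane case. We prove that a continuous time evolution
exists in every dimension, with no restriction on the path or on the
topology of the crack. The proof is by time discretization. The discrete
cracks could in principle converge to partially broken surfaces, and we
show that the energy balance rules this out. We also prove that in every
evolution the crack grows only by jumps. In the plane the number of jumps
is finite, while in higher dimensions it can be infinite.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} variational models, perfect plasticity,
crack propagation, quasi-static evolution, free-discontinuity problems,
intermittent crack growth.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:}
74R20, 74C05, 49J45, 35R35.
}

\section{INTRODUCTION}

In the theory of fracture of Francfort and Marigo \cite{FM} the crack path
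is selected by energy minimization. The first existence theorem for this
theory was obtained by Dal Maso and Toader \cite{DT02}, for connected cracks
in the plane. Their method is to solve incremental minimum problems and to
pass to the limit by means of three facts: increasing families of cracks are
compact, the length of the newly created crack is lower semicontinuous, and
a competitor for the limit crack yields competitors for the discrete ones.
For brittle materials the connectedness assumption was removed by Francfort
and Larsen \cite{FL}; see also \cite{DFT}, \cite{FS}, and, for cohesive-type
models, \cite{CF}.

In a ductile material the crack competes with {\it plastic flow\/}. A model
which couples fracture with the perfect plasticity of \cite{DDM} was
introduced in \cite{DT10}, where existence is proved in the plane for closed
cracks with a bounded number of connected components. For arbitrary cracks,
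in the generalized anti-plane case, the minimum problem for a single time
step was solved in \cite{DT22a}. To our knowledge the existence of a
continuous time evolution without topological restrictions has remained open.

A second question concerns the motion of the crack, which is
{\it intermittent\/} in numerical simulations (see \cite{BTBB}, \cite{DH}).
In \cite{DT20} and \cite{DT22b} it is proved, for planar models with a
prescribed path, that the crack length is a pure jump function of time.
These results do not cover free paths and do not bound the number of jumps.

In this paper we answer both questions in the {\it generalized anti-plane
case\/}, where the displacement is scalar. We do not treat vector-valued
displacements.

Let $\Om\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary,
and let $\hn$ be the $(d-1)$-dimensional Hausdorff measure. A {\it crack\/} is
a countably rectifiable Borel set $\Ga\subset\overline\Om$ with
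$\hn(\Ga)<\infty$. Inclusions between cracks are understood up to $\hn$-null
sets. A {\it configuration\/} for the boundary displacement $g\in H^1(\Om)$
consists of a crack $\Ga$, a displacement $u$, an elastic strain
$e\in L^2(\Om;\R^d)$, and a plastic strain $p$, which is a bounded
$\R^d$-valued measure on $\overline\Om\setminus\Ga$, such that
\begin{equation}\label{kin}
Du=e+p\quad\hbox{in }\Om\setminus\Ga\,,\qquad
p=(g-u)\,\nu_\Om\,\hn\quad\hbox{on }\partial\Om\setminus\Ga\,.
\end{equation}
The precise meaning of \eqref{kin} is given in Section~\ref{prel}. A traction
free part of $\partial\Om$ is described by including it in the initial crack.

After a change of units, the shear modulus, the yield stress, and the
toughness are equal to $1$. The stored energy is then $\frac12\|e\|^2$, where
$\|\cdot\|$ and $(\cdot|\cdot)$ are the norm and the scalar product of
$L^2(\Om;\R^d)$. The energy dissipated in passing from a configuration $S_1$
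to a configuration $S_2$, with $\Ga_1\subset\Ga_2$, is
\begin{equation}\label{dist0}
\D(S_1,S_2):=|p_2-p_1|(\overline\Om\setminus\Ga_2)+\hn(\Ga_2\setminus\Ga_1)\,.
\end{equation}
For a family $S(t)$, $0\le t\le T$, we denote by $\Diss(s,t)$ the supremum of
the sums $\sum_i\D(S(t_{i-1}),S(t_i))$ over all partitions of $[s,t]$.

We fix a boundary displacement $w\in AC([0,T];H^1(\Om))$. A {\it quasi-static
evolution\/} is a family of configurations $S(t)=(u(t),e(t),p(t),\Ga(t))$ for
$w(t)$ such that
\begin{itemize}
\item[(a)] $\Ga(s)\subset\Ga(t)$ for $0\le s\le t\le T$;
\item[(b)] for every $t$, and every configuration $\hat S$ for $w(t)$ with
$\hat\Ga\supset\Ga(t)$,
$$\tfrac12\|e(t)\|^2\le\tfrac12\|\hat e\|^2+\D(S(t),\hat S)\,;$$
\item[(c)] $\Diss(0,T)<\infty$ and, for every $t$,
$$\tfrac12\|e(t)\|^2+\Diss(0,t)=\tfrac12\|e(0)\|^2+
\int_0^t(e(s)|\nabla\dot w(s))\,ds\,.$$
\end{itemize}
These conditions express {\it irreversibility\/}, {\it global stability\/},
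and {\it energy balance\/}. In Section~\ref{exist} we prove the following
result.

\begin{theorem}\label{main1}
Let $S_0$ be a configuration for $w(0)$ which satisfies {\rm(b)} at $t=0$.
Then there exists a quasi-static evolution with $S(0)=S_0$.
\end{theorem}

If $w(0)=0$, the hypothesis holds for the undeformed configuration with an
arbitrary initial crack.

The proof follows the scheme of \cite{DT02}, but it meets an obstacle which is
specific to plasticity. Suppose that the discrete cracks cover a fraction
$\theta$ of a surface, in finer and finer patterns. In the limit, a slip on
this surface dissipates only $1-\theta$ times the usual amount. Such a
{\it partial crack\/} does not belong to the model, and it can be replaced
neither by a true crack nor by sound material.

We therefore describe the limit by a function $h=1-\theta$ with values in
$[0,1]$. In Sections~\ref{limits} and~\ref{conv} we prove, for this notion of
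limit, the three facts on which the method of \cite{DT02} rests. This gives an
evolution in a larger model, where partial cracks are allowed. We then show
that they never appear (Theorem~\ref{sharp}). The reason is that the
dissipation is bilinear in $h$ and in the slip, so that an intermediate value
of $h$ is a saddle point.

Several tools are adapted from earlier work. The function $h$ is a variant of
the surface density used by Giacomini and Ponsiglione \cite{GP} to define
$\sigma$-convergence. Theorem~\ref{transfer} is a version of the jump transfer
of \cite{FL}. The use of different translations on different pieces of the
body, in Theorem~\ref{lsc}, comes from \cite{Fr}; see also \cite{DT22a} and
\cite{FeS}. The derivation of an energy inequality from stability is standard
(see \cite{DFT}, \cite{MR}).

In Section~\ref{time} we study the motion of the crack. Let $\Ga(t-)$ and
$\Ga(t+)$ be the union of the sets $\Ga(s)$ for rational $s<t$ and their
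intersection for rational $s>t$, with $\Ga(0-):=\Ga(0)$ and $\Ga(T+):=\Ga(T)$.
We call $t$ a {\it jump time\/} if $\hn(\Ga(t+)\setminus\Ga(t-))>0$.

\begin{theorem}\label{main2}
In every quasi-static evolution, $\Ga(T)\setminus\Ga(0)$ is the union of the
sets $\Ga(t+)\setminus\Ga(t-)$ over the jump times $t$. If $d=2$, there are
only finitely many jump times, so that $t\mapsto\Ga(t)$ is piecewise constant.
\end{theorem}

For $d\ge3$ there can be infinitely many jump times (Remark~\ref{example}).

\section{NOTATION AND PRELIMINARIES}\label{prel}

The Lebesgue measure of $E$ is $|E|$, and $\|\mu\|_1:=|\mu|(\R^d)$ is the norm
of a measure $\mu$. Functions in $L^2(\Om;\R^d)$ are extended by zero and
identified with measures. The truncation of $v$ at the levels $\pm m$ is $v^m$.

We refer to \cite{AFP} for the theory of $BV$ functions, in particular for the
coarea formula, the chain rule, and slicing. If $v\in BV$, then
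$Dv=\tilde Dv+[v]\nu_v\hn\res J_v$, where the diffuse part $\tilde Dv$ vanishes
on sets which are $\sigma$-finite for $\hn$. The reduced boundary of $E$ is
$\partial^*E$. A point belongs to the reduced boundaries of at most two
members of a disjoint family of sets.

\begin{definition}
A {\it weight\/} is a Borel function $h\colon\R^d\to[0,1]$ such that $\{h<1\}$
is a countably rectifiable subset of $\overline\Om$ and
$\int(1-h)\,d\hn<\infty$. Weights are compared $\hn$-a.e. A crack $\Ga$ is
identified with the weight $1-\chi_\Ga$.
\end{definition}

Given a weight $h$, let $X(h)$ be the set of measurable functions
$v\colon\R^d\to\R$, equal to zero outside $\Om$, such that $v^m\in BV(\R^d)$
for every $m$ and $\sup_m\int h\,d|Dv^m|<\infty$. For cracks, the union of the
spaces $X(\Ga)$ corresponds to the space $GBV_\star$ of \cite{DT22a}. By the
coarea formula, the measures $hDv^m$ converge in norm to a measure $D_hv$, and
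\begin{equation}\label{coarea}
D_hv=\int_\R hD\chi_{\{v>s\}}\,ds\,,\qquad
|D_hv|=\int_\R h\,\hn\res\partial^*\{v>s\}\,ds\,.
\end{equation}
The density of the absolutely continuous part of $D_hv$ is denoted by
$\nabla v$. If $h'\le Ch$, then $X(h)\subset X(h')$ and
$D_{h'}v=(h'/h)D_hv$, with $0/0:=0$.

For a Borel set $A\subset\R$ we put $T_A(s):=\int_0^s\chi_A$.

\begin{lemma}\label{calc}
Let $h$ be a weight.
\begin{itemize}
\item[(i)] Let $v\in X(h)$, let $|\xi|=1$, and let $v_y(s):=v(y+s\xi)$ for
$y\in\xi^\perp$. Then $v_y\in BV(\R)$ for a.e.\ $y$, and the measures
$\xi\cdot D_hv$ and $|\xi\cdot D_hv|$ are the integrals in $y$ of $hDv_y$ and
$h|Dv_y|$.
\item[(ii)] $X(h)$ is a vector space and $D_h$ is linear.
\item[(iii)] If $v\in X(h)$, then $T_A(v)\in X(h)$ and
$$D_hT_A(v)=\int_AhD\chi_{\{v>s\}}\,ds=a\,D_hv\,,$$
where $a\colon\R^d\to[0,1]$ is a Borel function which equals $\chi_A(v)$ a.e.\
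for the Lebesgue measure.
\end{itemize}
\end{lemma}

\begin{proof}
The number $n(y)$ of points of $\{h<1/2\}$ on the line through $y$ is
integrable in $y$. By slicing $v^m$ we see that, for a.e.\ $y$, the variation
of $v^m_y$ between these points is bounded uniformly in $m$. Since $v_y$ is
finite a.e., it belongs to $BV(\R)$. Letting $m\to\infty$ we obtain (i).

Conversely, a function which vanishes outside $\Om$ belongs to $X(h)$ if, in
each coordinate direction, its slices are in $BV(\R)$ and $\int h\,d|Dv_y|$ is
integrable in $y$. Indeed $|Dv_y^m|(\R)\le2\int h\,d|Dv_y|+2m\,n(y)$. This
gives (ii), shows that $T_A(v)\in X(h)$, and reduces the first equality in
(iii) to one dimension. By \eqref{coarea} the measures $D_hT_A(v)$ and
$D_hT_{\R\setminus A}(v)$ add up to $D_hv$, and their variations add up to
$|D_hv|$. Hence the first one has the form $aD_hv$ with $0\le a\le1$. The last
assertion follows from the chain rule.
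\end{proof}

A {\it relaxed configuration\/} for $g$ is a triple $S=(u,e,h)$, where $h$ is a
weight, $e\in L^2(\Om;\R^d)$, and $u-g$, extended by zero, belongs to $X(h)$.
Its plastic strain is $p:=D_h(u-g)+\nabla g-e$. A {\it configuration\/} is a
relaxed configuration whose weight is a crack. This is the meaning
of~\eqref{kin}.

Let $S_1$, $S_2$ be relaxed configurations for $g_1$, $g_2$, with $h_2\le h_1$.
Their {\it increments\/} are
\begin{equation}\label{incr}
v:=(u_2-g_2)-(u_1-g_1)\,,\quad
\eta:=e_2-e_1-\nabla(g_2-g_1)\,,\quad q:=D_{h_2}v-\eta\,.
\end{equation}
Since $q=p_2-(h_2/h_1)p_1$, the formula
$$\D(S_1,S_2):=\|q\|_1+\int(h_1-h_2)\,d\hn$$
extends \eqref{dist0} and satisfies the triangle inequality. Thus $\Diss$ is
defined also for relaxed configurations, and it is additive on intervals.

A {\it competitor\/} for $(e,h)$ is a triple $(v,\eta,h')$, where $h'\le h$ is
a weight, $v\in X(h')$, and $\eta\in L^2(\Om;\R^d)$. Its {\it cost\/} is
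\begin{equation}\label{cost}
\C(v,\eta,h'):=(e|\eta)+\tfrac12\|\eta\|^2+\|D_{h'}v-\eta\|_1+\int(h-h')\,d\hn\,.
\end{equation}
We say that $(e,h)$ is {\it stable\/} if every competitor has non-negative
cost. We say that $(e,\Ga)$ is {\it $\e$-stable among cracks\/} if the cost is
at least $-\e$ whenever $h'$ is a crack. Condition (b) says that
$(e(t),\Ga(t))$ is $0$-stable among cracks. Taking $v=0$ and $h'=h$, we see
that a stable pair satisfies $|e|\le1$ a.e.

\section{LIMITS OF CRACKS}\label{limits}

In this section and in the next one, $(\Ga_k)$ is a sequence of cracks with
$\sup_k\hn(\Ga_k)<\infty$.

Let $E\subset\Om$ be a set of finite perimeter and let $\lambda$ be a bounded
non-negative measure on $\R^d$. We say that $(E,\lambda)$ is {\it attainable\/}
if there exist sets of finite perimeter $E_k\subset\Om$ such that
$\chi_{E_k}\to\chi_E$ in $L^1$ and
\begin{equation}\label{att}
\limsup_{k\to\infty}\int_{\partial^*E_k\setminus\Ga_k}\varphi\,d\hn
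\le\int\varphi\,d\lambda\qquad
\hbox{for every }\varphi\in C_c(\R^d)\,,\ \varphi\ge0\,.
\end{equation}
Let $f$ be the density of the absolutely continuous part of $\lambda$ with
respect to $\hn\res\partial^*E$. We set $\theta_{E,\lambda}:=(1-f)^+$ on
$\partial^*E$, and $\theta_{E,\lambda}:=0$ elsewhere.

Let $\mu$ be a weak$^*$ cluster point of $\hn\res\Ga_k$. The lower
semicontinuity of the perimeter gives $\hn\res\partial^*E\le\lambda+\mu$, hence
\begin{equation}\label{mu}
\theta_{E,\lambda}\,\hn\le\mu\,.
\end{equation}
The same inequality holds for the supremum of countably many of these
functions. We can therefore choose a countable family of attainable pairs
$(E^j,\lambda^j)$ for which $\theta:=\sup_j\theta_{E^j,\lambda^j}$ has the
largest possible integral. Then $\theta\ge\theta_{E,\lambda}$ $\hn$-a.e.\ for
every attainable pair.

\begin{definition}
The weight $h:=1-\theta$ is said to be {\it generated\/} by $(\Ga_k)$. We write
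$\Ga_k\to h$ if all subsequences of $(\Ga_k)$ generate $h$.
\end{definition}

\begin{lemma}\label{comp}
There exist a weight $h$ and a subsequence along which $\Ga_k\to h$.
\end{lemma}

\begin{proof}
For a subsequence $\sigma$, let $M(\sigma)$ be the integral of the
corresponding function $\theta$. It is bounded by \eqref{mu}. The function
$\theta$ increases on passing to a further subsequence, and it does not depend
on the first terms. Choose nested subsequences $\sigma_n$ such that
$M(\sigma)\le M(\sigma_{n+1})+1/n$ for every subsequence $\sigma$ of
$\sigma_n$. Let $\sigma_\infty$ be the diagonal sequence. Every subsequence
$\sigma$ of $\sigma_\infty$ satisfies
$M(\sigma_\infty)\le M(\sigma)\le M(\sigma_\infty)+1/n$ for all $n$, so it
generates the same weight.
\end{proof}

Part (ii) of the next lemma replaces the version of Go{\l}\k{a}b's theorem used
in \cite[Corollary 5.3]{DT02}.

\begin{lemma}\label{golab}
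{\rm(i)} If $\Ga$ is a crack and $\hn(\Ga_k\triangle\Ga)\to0$, then
$\Ga_k\to1-\chi_\Ga$.

{\rm(ii)} Let $\Ga_k'\supset\Ga_k$ be cracks with bounded measure, and let $h'$
and $h$ be the generated weights. Then $h'\le h$. If $\Ga_k\to h$, we have also
$$\int(h-h')\,d\hn\le\liminf_{k\to\infty}\hn(\Ga_k'\setminus\Ga_k)\,.$$
\end{lemma}

\begin{proof}
(i) By \eqref{mu} we have $\theta\le\chi_\Ga$. For every $E\subset\Om$ of finite
perimeter, the pair $(E,\hn\res(\partial^*E\setminus\Ga))$ is attainable with
$E_k=E$. Since $\Ga$ is covered, up to a null set, by countably many such sets
$\partial^*E$, we get $\theta\ge\chi_\Ga$. The same holds for subsequences.

(ii) Pairs which are attainable for $(\Ga_k)$ are attainable for $(\Ga_k')$, so
$h'\le h$. Take a subsequence which realizes the lower limit and along which
$\hn\res(\Ga'_k\setminus\Ga_k)$ converges weakly$^*$ to some $\mu'$. If
$(E,\lambda)$ is attainable for $(\Ga'_k)$, then $(E,\lambda+\mu')$ is
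attainable for this subsequence of $(\Ga_k)$, which still generates $h$. Hence
$(\theta_{E,\lambda}-\theta)^+\hn\le\mu'$. Taking the supremum over countably
many pairs we obtain $(h-h')\hn\le\mu'$.
\end{proof}

\begin{lemma}\label{sets}
Assume $\Ga_k\to h$. Let $E_k$ be sets of finite perimeter which converge to $E$
in $L^1_{loc}$, and suppose that, for each $k$, either $E_k$ or its complement
is contained in $\Om$. Let $\varphi$ be a positive continuous function on
$\R^d$. If the right hand side below is finite, then $E$ has finite perimeter
and
$$\int_{\partial^*E}h\varphi\,d\hn\le
\liminf_{k\to\infty}\int_{\partial^*E_k\setminus\Ga_k}\varphi\,d\hn\,.$$
\end{lemma}

\begin{proof}
Passing to a subsequence, and to the complements if necessary, we may assume
that the lower limit is a limit, that $E_k\subset\Om$, and that
$\hn\res(\partial^*E_k\setminus\Ga_k)$ converges weakly$^*$ to some $\lambda$.
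The perimeters of $E_k$ are bounded, and $(E,\lambda)$ is attainable along this
subsequence. Hence $h\le f$ on $\partial^*E$.
\end{proof}

\section{CONVERGENCE OF STABLE CONFIGURATIONS}\label{conv}

Throughout this section we assume that $\Ga_k\to h$. The displacements need not
be bounded on parts of the body which are almost detached, and this leads to
the following notion.

Let $v_k\in X(\Ga_k)$, and let $v\colon\R^d\to\R$ vanish outside $\Om$. We say
that $v_k\to v$ {\it up to translations\/} if there exist constants $c_k^j$ and
a countable partition $(P_j)$ of $\R^d$ into sets of finite perimeter, with
$\partial^*P_j\subset\{h=0\}$, such that $v_k-c^j_k\to v$ a.e.\ in $P_j$. This
convergence is preserved by differences, as one sees by intersecting the
partitions.

\begin{theorem}\label{lsc}
Let $v_k\in X(\Ga_k)$ with $\sup_k\|D_{\Ga_k}v_k\|_1<\infty$.
\begin{itemize}
\item[(i)] A subsequence of $(v_k)$ converges up to translations.
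\item[(ii)] If $v_k\to v$ up to translations and $\eta_k\wto\eta$ weakly in
$L^2(\Om;\R^d)$, then $v\in X(h)$ and
$\|D_hv-\eta\|_1\le\liminf_k\|D_{\Ga_k}v_k-\eta_k\|_1$.
\end{itemize}
\end{theorem}

\begin{proof}
For any constants $c_k$ we have
$\|D(v_k-c_k)^m\|_1\le\|D_{\Ga_k}v_k\|_1+2m\hn(\Ga_k)$. Hence a subsequence of
$v_k-c_k$ converges a.e.\ to a function $y\colon\R^d\to[-\infty,+\infty]$ whose
truncations are in $BV_{loc}(\R^d)$. For a.e.\ $s$ the sets $\{v_k-c_k>s\}$
converge to $\{y>s\}$, and Lemma~\ref{sets} applies to them.

(i) We construct $c_k^j$ by induction. We denote by $y_j$ the corresponding
limit and set $P_j:=\{|y_j|<\infty\}$. We start with $c^0_k:=0$, so that
$P_0\supset\R^d\setminus\Om$.

Suppose that $F:=\R^d\setminus(P_0\cup\dots\cup P_j)$ has positive measure. For
each $k$, by \eqref{coarea} we can choose $s_n\in(n,n+1)$, $n\in{\mathbb Z}$,
such that $\sum_n\hn(\partial^*\{v_k>s_n\}\setminus\Ga_k)\le\|D_{\Ga_k}v_k\|_1$.
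The sets $Z_n:=\{s_n<v_k\le s_{n+1}\}$ are disjoint, so the sum of their
perimeters is at most $2\|D_{\Ga_k}v_k\|_1+2\hn(\Ga_k)$. All but one of them
are contained in $\Om$. The exceptional one meets $F$ in a set whose measure
tends to zero, since $|v_k|\to\infty$ a.e.\ in $F$. For the others the
isoperimetric inequality gives $\sum_n|Z_n\cap F|^{1-1/d}\le C$. Therefore, for
$k$ large, there is $n$ such that $|Z_n\cap F|\ge c|F|^d$, with $c>0$
independent of $j$ and $k$.

We take $c_k^{j+1}:=n$ and pass to a subsequence. Then
$|P_{j+1}\cap F|\ge c|F|^d$. Moreover $|c_k^{j+1}-c^l_k|\to\infty$ for $l\le j$,
so that $P_{j+1}\subset F$. It follows that the sets $P_j$ form a partition of
$\R^d$, up to a null set. We take a diagonal subsequence and put $v:=y_j$
on~$P_j$.

By \eqref{coarea} and Fatou's lemma, the function
$s\mapsto\liminf_k\hn(\partial^*\{v_k-c^j_k>s\}\setminus\Ga_k)$ is integrable on
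$\R$. Letting $s\to+\infty$ along a suitable sequence we find, by a diagonal
argument, a subsequence and superlevel sets $E_k$ of $v_k$ which converge to
$\{y_j=+\infty\}$ and satisfy $\hn(\partial^*E_k\setminus\Ga_k)\to0$. By
Lemma~\ref{sets}, the set $\{y_j=+\infty\}$ has finite perimeter and $h=0$ on
its reduced boundary. The same is true for $\{y_j=-\infty\}$, hence for $P_j$.

(ii) We may assume that the lower limit is a limit, that
$|D_{\Ga_k}v_k-\eta_k|$ converges weakly$^*$ to a measure $\lambda$, that
$|\eta_k|\wto\beta$ weakly in $L^2$, and that $v_k-c_k^j\to y_j$ a.e.\ in $\R^d$
for every $j$. Note that $y_j=v$ on $P_j$. By \eqref{coarea}, Fatou's lemma, and
Lemma~\ref{sets},
\begin{equation}\label{sing}
h|Dy_j^m|\le\lambda+\beta\,dx\,.
\end{equation}
Let $P_j^1$ be the set of points where $P_j$ has density one. The derivative of
$\chi_{P_j}y^m_j$ is the sum of $Dy_j^m\res P^1_j$ and of a measure whose
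variation is at most $m\,\hn\res\partial^*P_j$ (see \cite[Theorem 3.84]{AFP}).
The sets $P^1_j$ are disjoint, $\sum_j\hn(\partial^*P_j)\le2\hn(\{h=0\})$, and
$(1-h)|Dy^m_j|\le2m(1-h)\hn$. Therefore $v^m=\sum_j\chi_{P_j}y_j^m$ belongs to
$BV(\R^d)$, and \eqref{sing} gives $h|Dv^m|\le\lambda+\beta\,dx$. Thus
$v\in X(h)$, and the singular part of $|D_hv|$ is bounded by that of $\lambda$.

It remains to prove that $|\nabla v-\eta|\,dx\le\lambda$. Fix $j$, a Lipschitz
function $g$ with compact support in $\Om$, a field
$\varphi\in C^1_c(\R^d;\R^d)$, and $\delta>0$. Let $f_k:=T_{A_k}(v_k-g)$, where
$A_k:=(c^j_k-\delta,c^j_k+\delta)$. As the oscillation of $f_k$ is at most
$2\delta$, we have $|Df_k|(\Ga_k)\le C\delta$ and, integrating by parts,
$|\int\varphi\cdot dDf_k|\le C\delta$. By Lemma~\ref{calc}(iii),
$D_{\Ga_k}f_k=a_k(D_{\Ga_k}v_k-\nabla g)$, with $0\le a_k\le1$ and
$a_k=\chi_{A_k}(v_k-g)$ a.e. Hence
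$$\Big|\int a_k\,\varphi\cdot(\eta_k-\nabla g)\,dx\Big|\le
\int|\varphi|\,d|D_{\Ga_k}v_k-\eta_k|+C\delta\,.$$
For all but countably many $\delta$, the functions $a_k$ converge a.e.\ to the
characteristic function of $\{|y_j-g|<\delta\}$. Letting $k\to\infty$, and then
$\delta\to0$, we obtain
$$\Big|\int_{\{y_j=g\}}\varphi\cdot(\eta-\nabla g)\,dx\Big|
\le\int|\varphi|\,d\lambda\,.$$
Thus $|\nabla v-\eta|\,dx\le\lambda$ on $P_j\cap\{v=g\}$, where
$\nabla g=\nabla v$ a.e. By the Lipschitz approximation of $BV$ functions
\cite[Theorem 5.34]{AFP}, countably many sets $\{v=g\}$ cover almost all
of~$\Om$.
\end{proof}

The next result plays the role of \cite[Lemma 5.4]{DT02}.

\begin{theorem}\label{transfer}
Assume that $(e_k,\Ga_k)$ is $\e_k$-stable among cracks, that $\e_k\to0$, and
that $e_k\wto e$ weakly in $L^2(\Om;\R^d)$. Then $(e,h)$ is stable.
\end{theorem}

\begin{proof}
Let $(v,\eta,h')$ be a competitor for $(e,h)$. Since $D_{h'}v^m\to D_{h'}v$ in
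norm, we may assume that $v$ is bounded, so that $v\in BV(\R^d)$. Let
$\psi(s):=\min\{|s|,1\}$. As $h'|s|+h-h'\ge h\psi(s)$, it is enough to prove
that
\begin{equation}\label{goal}
(e|\eta)+\tfrac12\|\eta\|^2+\|\tilde Dv-\eta\|_1+
\int_{J_v}h\,\psi([v])\,d\hn\ge0\,.
\end{equation}

Fix $\e\in(0,1)$. By the definition of $h$ and by inner regularity, there exist
finitely many attainable pairs $(E^j,\lambda^j)$ and disjoint compact sets
$K_j\subset J_v\cap\partial^*E^j$ such that
$$\lambda^j\res K_j\le(h+\e)\,\hn\res K_j\,,\qquad
\int_R(1-h)\,\psi([v])\,d\hn\le\e\,,$$
where $R:=J_v\setminus\bigcup_jK_j$. On $K_j$ we can write
$Dv=a_jD\chi_{E^j}$, with $|a_j|=|[v]|$. We choose functions
$\varphi_j\in C^1_c(\R^d)$ with disjoint supports $U_j$, such that
$K_j\subset U_j$ and
$$\sum_j\Big(\int_{K_j}|a_j-\varphi_j|\,d\hn+
(\lambda^j+\hn\res\partial^*E^j)(U_j\setminus K_j)\Big)\le\e\,.$$
Let $E^j_k$ be the sets in \eqref{att}. We define
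$$\hat v:=v-\sum_j\varphi_j\chi_{E^j}\,,\qquad
v_k:=\hat v+\sum_j\varphi_j\chi_{E^j_k}\,.$$
These functions vanish outside $\Om$, and $\tilde Dv_k\to\tilde Dv$ in norm.
Since $\psi$ is subadditive and bounded by $1$, we have
$\int_{J_{\hat v}}\psi([\hat v])\,d\hn\le\int_R\psi([v])\,d\hn+\e$. Using
\eqref{att} we get
\begin{align*}
\limsup_{k\to\infty}\int_{J_{v_k}\setminus\Ga_k}\psi([v_k])\,d\hn
&\le\int_R\psi([v])\,d\hn+\e+\sum_j\int\psi(\varphi_j)\,d\lambda^j\\
&\le\int_{J_v}h\,\psi([v])\,d\hn+C\e\,,
\end{align*}
where $C$ depends only on $\|Dv\|_1$.

We test the stability of $(e_k,\Ga_k)$ with $v_k$, $\eta$, and the crack
$\Ga_k\cup\{|[v_k]|>1\}$. This gives
$$(e_k|\eta)+\tfrac12\|\eta\|^2+\|\tilde Dv_k-\eta\|_1+
\int_{J_{v_k}\setminus\Ga_k}\psi([v_k])\,d\hn\ge-\e_k\,.$$
Letting $k\to\infty$, and then $\e\to0$, we obtain \eqref{goal}.
\end{proof}

Applied to a constant sequence, Theorem~\ref{transfer} shows that a pair which
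is $0$-stable among cracks is stable.

\section{SOME CONSEQUENCES OF STABILITY}\label{cons}

The main result of this section is that the energy balance excludes partial
cracks.

\begin{theorem}\label{sharp}
For $0\le t\le T$ let $S(t)=(u(t),e(t),h(t))$ be a relaxed configuration for
$w(t)$. Assume that $h(t)$ is non-increasing, that $(e(t),h(t))$ is stable for
every $t$, and that {\rm(c)} holds. If $h(0)$ is a crack, then $h(t)$ is a crack
for every $t$.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{quad}
Let $S_1$, $S_2$ be as in \eqref{incr}. Assume that both are stable, and put
$\e:=0$, or that both are configurations which are $\e$-stable among cracks.
Then
\begin{equation}\label{eta}
\|\eta\|^2\le16\,\D(S_1,S_2)+16\,\|\nabla g_2-\nabla g_1\|^2+24\,\e\,.
\end{equation}
\end{lemma}

\begin{proof}
We test $S_1$ with $(v,\eta,h_2)$ and $S_2$ with $(-v/2,-\eta/2,h_2)$. Adding
the first inequality to twice the second one, we obtain
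$$(e_1-e_2|\eta)+\tfrac34\|\eta\|^2+2\D(S_1,S_2)\ge-3\e\,.$$
As $e_2-e_1=\eta+\nabla g_2-\nabla g_1$, the conclusion follows from Young's
inequality.
\end{proof}

Given a family $S(t)$ and $s<t$, let $v$, $\eta$, $q$ be the increments from
$S(s)$ to $S(t)$. We denote by $\rho(s,t)$ the cost of the competitor
$(v,\eta,h(t))$ for $(e(s),h(s))$. For a partition $(t_i)$ we write $v_i$,
$\eta_i$, $q_i$, $\rho_i$ for these quantities on $[t_{i-1},t_i]$.

\begin{lemma}\label{defect}
Let $S(t)$ be stable relaxed configurations for $w(t)$, with $h(t)$
non-increasing and $\Diss(0,T)<\infty$. Then $t\mapsto e(t)$ is bounded in
$L^2$ and has one-sided strong limits, the sums $\sum_i\|\eta_i\|^2$ are bounded
uniformly with respect to the partition, and
\begin{equation}\label{lower}
\tfrac12\|e(t)\|^2+\Diss(0,t)\ge\tfrac12\|e(0)\|^2+
\int_0^t(e(s)|\nabla\dot w(s))\,ds\,.
\end{equation}
If {\rm(c)} holds, then $\sum_i\rho_i\to0$ as the mesh of the partition tends to
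zero. In particular $\rho(s,t)\to0$ as $t-s\to0$.
\end{lemma}

\begin{proof}
The first assertions follow from \eqref{eta}. In particular $e$ is continuous
outside a countable set. Let $\zeta:=\nabla w(t)-\nabla w(s)$. Since
$e(t)=e(s)+\eta+\zeta$, we have
$$0\le\rho(s,t)=\tfrac12\|e(t)\|^2-\tfrac12\|e(s)\|^2+\D(S(s),S(t))
-(e(t)|\zeta)+\tfrac12\|\zeta\|^2\,.$$
We sum over a partition of $[0,t]$. As the mesh tends to zero,
$\sum_i\|\zeta_i\|^2\to0$ and, by dominated convergence,
$\sum_i(e(t_i)|\zeta_i)$ tends to the integral in \eqref{lower}. Hence the upper
limit of $\sum_i\rho_i$ is at most the difference between the two sides of
\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $s<t$ and set
$$\kappa:=\min\{h(s)-h(t),\,h(t)\}\,,\qquad K:=\int\kappa\,d\hn\,,\qquad
m:=\int\frac{\kappa}{h(t)}\,d|D_{h(t)}v|\,.$$
The functions $h(t)\pm\kappa$ are weights, bounded by $h(s)$ and by $2h(t)$.
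Since $\kappa$ vanishes outside a set of Lebesgue measure zero,
$\|D_{h(t)\pm\kappa}v-\eta\|_1=\|q\|_1\pm m$. Therefore, for $\alpha>0$, the
cost of the competitor $(\alpha v,\alpha\eta,h(t)\pm\kappa)$ at time $s$ is
$$\alpha(e(s)|\eta)+\tfrac12\alpha^2\|\eta\|^2+\alpha(\|q\|_1\pm m)+
\int(h(s)-h(t))\,d\hn\mp K\,,$$
and it is non-negative. Taking $\alpha=1$ and the upper sign we get
$K\le\rho(s,t)+m$. Next let $0<\e<1$. We take $\alpha=1-\e$ with the upper sign
and $\alpha=1+\e$ with the lower sign. The average of the two costs gives
$\e m\le\rho(s,t)+\frac12\e^2\|\eta\|^2$. Hence
\begin{equation}\label{saddle}
K\le\Big(1+\frac1\e\Big)\rho(s,t)+\frac\e2\|\eta\|^2\,.
\end{equation}

We apply \eqref{saddle} to each interval of a partition of $[0,t]$. Since $h$ is
non-increasing, the corresponding functions $\kappa_i$ satisfy
$\sum_i\kappa_i\ge\min\{h(0)-h(t),h(t)\}$. Letting the mesh tend to zero, and
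then $\e\to0$, we deduce from Lemma~\ref{defect} that
$\min\{h(0)-h(t),h(t)\}=0$ $\hn$-a.e. As $h(0)$ takes only the values $0$ and
$1$, so does $h(t)$.
\end{proof}

\section{EXISTENCE OF A QUASI-STATIC EVOLUTION}\label{exist}

Let $S_0$ be as in Theorem~\ref{main1}. We fix partitions
$0=t^k_0<\dots<t^k_{N_k}=T$, whose mesh tends to zero, and positive numbers
$\e_k\to0$. We put $S^k_0:=S_0$. For $i\ge1$ we choose a configuration $S^k_i$
for $w(t^k_i)$ which attains, up to an error $\e_k/N_k$, the infimum
\begin{equation}\label{step}
\inf\big\{\tfrac12\|e\|^2+\D(S^k_{i-1},S):\ S\hbox{ configuration for }
w(t^k_i)\,,\ \Ga\supset\Ga^k_{i-1}\big\}\,.
\end{equation}
Let $S_k(t)=(u_k(t),e_k(t),p_k(t),\Ga_k(t))$ and $w_k(t)$ be the step functions
equal to $S^k_i$ and $w(t^k_i)$ on $[t_i^k,t^k_{i+1})$, with $S_k(T):=S^k_{N_k}$
and $w_k(T):=w(T)$. We set
$$V_k(t):=\sum_{0<t^k_i\le t}\D(S^k_{i-1},S^k_i)\,,\qquad
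\ell_k(t):=\hn(\Ga_k(t)\setminus\Ga_0)\,.$$
Theorem~\ref{main1} is contained in the following statement.

\begin{theorem}\label{approx}
There exists a quasi-static evolution with $S(0)=S_0$ such that, along a
subsequence independent of $t$, we have for every $t\in[0,T]$
\begin{gather*}
\Ga_k(t)\to\Ga(t)\,,\qquad \hn(\Ga_k(t))\to\hn(\Ga(t))\,,\qquad
V_k(t)\to\Diss(0,t)\,,\\
e_k(t)\to e(t)\quad\hbox{strongly in }L^2(\Om;\R^d)\,.
\end{gather*}
\end{theorem}

We begin with the discrete estimates.

\begin{lemma}\label{discr}
Each pair $(e_k(t),\Ga_k(t))$ is $\e_k$-stable among cracks. The quantities
$\|e_k(t)\|$, $V_k(t)$, $\hn(\Ga_k(t))$, and
$\|D_{\Ga_k(t)}(u_k(t)-w_k(t))\|_1$ are bounded uniformly in $k$ and $t$, and
\begin{equation}\label{upper}
\tfrac12\|e_k(t)\|^2+V_k(t)\le\tfrac12\|e_0\|^2+
\int_0^t(e_k(s)|\nabla\dot w(s))\,ds+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Stability follows from \eqref{step} and the triangle inequality. Let
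$\zeta_i:=\nabla w(t^k_i)-\nabla w(t^k_{i-1})$. We compare $S^k_i$ with the
configuration obtained by adding $w(t^k_i)-w(t^k_{i-1})$ to $u^k_{i-1}$ and
$\zeta_i$ to $e^k_{i-1}$, leaving the plastic strain and the crack unchanged.
We get
$$\tfrac12\|e^k_i\|^2+\D(S^k_{i-1},S^k_i)\le\tfrac12\|e^k_{i-1}\|^2+
(e^k_{i-1}|\zeta_i)+\tfrac12\|\zeta_i\|^2+\e_k/N_k\,.$$
Since $\sum_i\|\zeta_i\|$ is bounded and $\max_i\|\zeta_i\|\to0$, a summation
gives the bounds on $e_k$ and $V_k$, and then \eqref{upper}. The other bounds
follow, because $\ell_k(t)\le V_k(t)$ and $\|p_k(t)\|_1\le\|p_0\|_1+V_k(t)$.
\end{proof}

By Helly's theorem we may assume that $V_k\to V$ and $\ell_k\to\ell$ pointwise.
The functions $\ell$ and $V-\ell$ are non-decreasing.

\begin{lemma}\label{helly}
There exist a subsequence and stable relaxed configurations
$S(t)=(u(t),e(t),h(t))$ for $w(t)$, with $S(0)=S_0$, such that
$\Ga_k(t)\to h(t)$ and $e_k(t)\wto e(t)$ for every $t$. For $s<t$ we have
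$h(t)\le h(s)$ and, with the notation \eqref{incr},
\begin{equation}\label{two}
\int(h(s)-h(t))\,d\hn\le\ell(t)-\ell(s)\,,\qquad
\|q\|_1\le(V-\ell)(t)-(V-\ell)(s)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be a countable dense subset of $[0,T]$ which contains $0$, $T$, and the
discontinuity points of $V$. By Lemma~\ref{comp}, Theorem~\ref{lsc}(i), and a
diagonal argument, we may assume that for every $t\in I$ we have
$\Ga_k(t)\to h(t)$, $e_k(t)\wto e(t)$, and $u_k(t)-w_k(t)\to z(t)$ up to
translations. For $t=0$ the sequences are constant. By Lemma~\ref{golab}(i),
$h(0)$ is the crack $\Ga_0$, and we take $z(0):=u_0-w(0)$.

Let $t\notin I$ and let $r<t<r'$, with $r,r'\in I$. By Lemma~\ref{golab}(ii),
the weight generated by any subsequence of $(\Ga_k(t))$ lies between $h(r')$ and
$h(r)$, and $\int(h(r)-h(r'))\,d\hn\le V(r')-V(r)$. Since $V$ is continuous at
$t$, this weight does not depend on the subsequence. We call it $h(t)$. By
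Lemma~\ref{quad},
$$\limsup_{k\to\infty}\|e_k(t)-e_k(r)\|^2\le
C\big(V(t)-V(r)+\|\nabla w(t)-\nabla w(r)\|^2\big)\,,$$
so that the whole sequence $e_k(t)$ converges weakly to some $e(t)$. Finally, let
$z(t)$ be a limit up to translations of $u_k(t)-w_k(t)$ along a subsequence,
which may depend on $t$.

By Theorem~\ref{lsc}(ii) we have $z(t)\in X(h(t))$ for every $t$, and we put
$u(t):=w(t)+z(t)$. Stability follows from Theorem~\ref{transfer}. The
monotonicity of $h$ and the first inequality in \eqref{two} follow from
Lemma~\ref{golab}(ii). If $s$ or $t$ belongs to $I$, the discrete increments
converge to $z(t)-z(s)$ up to translations along a subsequence, because
$\{h(s)=0\}\subset\{h(t)=0\}$. The second inequality in \eqref{two} then follows
from Theorem~\ref{lsc}(ii). In the remaining case we insert a point of $I$
between $s$ and $t$ and use the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
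By \eqref{two} we have $\Diss(0,t)\le V(t)$. From \eqref{upper}, dominated
convergence, and \eqref{lower} we obtain
\begin{align*}
\limsup_{k\to\infty}\tfrac12\|e_k(t)\|^2+V(t)
&\le\tfrac12\|e_0\|^2+\int_0^t(e(s)|\nabla\dot w(s))\,ds\\
&\le\tfrac12\|e(t)\|^2+\Diss(0,t)\,.
\end{align*}
Since $e_k(t)\wto e(t)$, all these inequalities are equalities. Thus (c) holds,
$e_k(t)\to e(t)$ strongly, and $V(t)=\Diss(0,t)$. By \eqref{two} the last
equality forces $\ell(t)=\int(h(0)-h(t))\,d\hn$. By Theorem~\ref{sharp}, each
$h(t)$ is a crack $\Ga(t)$. Conditions (a) and (b) now follow from
Lemma~\ref{helly}, and $\ell(t)=\hn(\Ga(t)\setminus\Ga_0)$.
\end{proof}

\section{BEHAVIOUR OF THE CRACK IN TIME}\label{time}

In this section $S(t)$ is an arbitrary quasi-static evolution, so that
Lemma~\ref{defect} applies to it. We put $\Sigma:=\Ga(T)$ and
$V(t):=\Diss(0,t)$. The two assertions of Theorem~\ref{main2} are proved in
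Theorems~\ref{purejump} and~\ref{finite}.

For $\hn$-a.e.\ $x_0\in\Sigma$ there is a $C^1$ hypersurface $M$ through $x_0$
such that $\Sigma\triangle M$ has $(d-1)$-dimensional density zero at $x_0$. We
use coordinates centred at $x_0$ in which the tangent plane to $M$ is
horizontal, and we set $Q':=(-r,r)^{d-1}$ and $Q:=Q'\times(-r,r)$. For $r$ small,
$M\cap Q$ is the graph of a $1$-Lipschitz function from $Q'$ to $(-r/2,r/2)$. We
identify the points of $M\cap Q$ with their projections $y\in Q'$.

For $v\in X(\Sigma)$ let $v^\pm(y)$ be the one-sided limits at $M$ of the
vertical slice of $v$, and let $[v]:=v^+-v^-$. These limits are finite for
a.e.\ $y$ by Lemma~\ref{calc}(i). Their truncations are the traces of the
truncations of $v$ (see \cite[Theorem 3.108]{AFP}).

The constant in the next lemma does not depend on the number of functions.

\begin{lemma}\label{trace}
Let $v_1,\dots,v_N\in X(\Sigma)$, and suppose that
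$D_\Sigma v_i=\eta_i+\xi_i$, with $\eta_i\in L^2(\Om;\R^d)$. For $\delta>0$ set
$$\Lambda:=\hn(\Sigma\cap Q\setminus M)+\frac1\delta\sum_i|\xi_i|(Q\setminus M)
+\frac r{\delta^2}\int_Q\sum_i|\eta_i|^2\,dx\,.$$
Then there exist constants $c_i^\pm$ such that
$\max_i|v_i^\pm(y)-c_i^\pm|\le\delta$ for all $y\in Q'$ outside a set of measure
at most $C\Lambda$, where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We argue on the upper side. Let $B:=Q'\times(r/2,r)$. We consider the horizontal
coordinate segments which cross $B$, and the vertical segments which join $M$ to
the top of $Q$. A segment is {\it good\/} if every $v_i$ has essential
oscillation at most $\delta':=\delta/(d+1)$ on it.

On almost every segment $l$ which does not meet $\Sigma$, the oscillation of
$v_i$ is at most $(2r\int_l\sum_j|\eta_j|^2)^{1/2}$ plus the sum of the masses of
the slices of the measures $\xi_j$. This bound is independent of $i$. By
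Lemma~\ref{calc}(i) and Chebyshev's inequality, in each direction the segments
which are not good form a set of $(d-1)$-dimensional measure at most $C\Lambda$.

Choose two independent, uniformly distributed points $x,x'\in B$, and pass from
one to the other by changing one coordinate at a time. Each of the $d$ moves
joins two independent uniform points of a uniformly distributed segment. Hence
$\max_i|v_i(x)-v_i(x')|\le d\delta'$, except with probability at most
$C\Lambda r^{1-d}$. By Fubini's theorem we can fix $x'$ so that this inequality
holds for all $x\in B$ outside a set of measure at most $C\Lambda r$. We take
$c_i^+:=v_i(x')$. The conclusion holds at every $y$ whose vertical segment is
good and contains a set of positive length of such points $x$.
\end{proof}

\begin{theorem}\label{purejump}
Up to an $\hn$-null set, $\Sigma\setminus\Ga(0)$ is the union of the sets
$\Ga(t+)\setminus\Ga(t-)$ over the discontinuity points $t$ of $V$.
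\end{theorem}

\begin{proof}
We use the dyadic partitions $t_i=iT2^{-n}$ and omit the index $n$ in $v_i$,
$\eta_i$, $q_i$, $\rho_i$. For $\hn$-a.e.\ $x\in\Sigma\setminus\Ga(0)$ let
$i_n(x)$ be the index $i$ such that $x\in\Ga(t_i)\setminus\Ga(t_{i-1})$, and let
$\omega_n(x):=V(t_i)-V(t_{i-1})$. The intervals $[t_{i-1},t_i]$ shrink to a time
$\tau(x)$, and $\{\tau=t\}=\Ga(t+)\setminus\Ga(t-)$ up to a null set. Let
$\Sigma_c$ be the set of points $x$ such that $V$ is continuous at $\tau(x)$.
Then $\omega_n\to0$ on $\Sigma_c$. Suppose, by contradiction, that
$\hn(\Sigma_c)>0$.

By the triangle inequality, the measures $\sum_i|q_i|$ increase with $n$. They
converge to a bounded measure $\mu$. By Lemma~\ref{defect}, along a subsequence
the measures $\sum_i|\eta_i|^2dx$ converge weakly$^*$ to a bounded measure
$\beta$. By the density theorems for measures (see \cite[Theorem 2.56]{AFP}), we
can choose $x_0\in\Sigma_c$ and $M$ so that, as $r\to0$,
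\begin{gather*}
\hn(\Sigma\cap Q\setminus M)+\hn(M\cap Q\setminus\Sigma_c)+\mu(Q\setminus M)
=o(r^{d-1})\,,\\
\beta(\overline Q)=O(r^{d-1})\,.
\end{gather*}
Let $Y\subset Q'$ be the projection of $\Sigma_c\cap M\cap Q$. We apply
Lemma~\ref{trace} with $\delta=1/16$ and
$\xi_i=q_i\res(\R^d\setminus\Sigma)$, and we fix $r$ small. For all large $n$ we
find a set $Y_n\subset Y$, with $|Y_n|\ge\frac34|Q'|$, such that
\begin{equation}\label{equi}
\max_i\big|[v_i](y)-[v_i](y')\big|\le\tfrac14
\qquad\hbox{for }y,y'\in Y_n\,.
\end{equation}

Let $Z_i$ be the set of points of $M\cap Q\cap\Ga(t_i)\setminus\Ga(t_{i-1})$
where $|[v_i]|\le1/2$. We test the stability at time $t_{i-1}$ with
$(v_i,\eta_i,\Ga(t_i)\setminus Z_i)$, that is, we replace the crack $Z_i$ by a
plastic slip. The cost is at most $\rho_i-\frac12\hn(Z_i)$. Hence
$\sum_i\hn(Z_i)\le2\sum_i\rho_i$, which tends to zero by Lemma~\ref{defect}.
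Therefore, for $n$ large, the set
$$G_n:=\big\{y\in Y_n:\ |[v_{i_n(y)}](y)|>\tfrac12\big\}$$
satisfies $|G_n|\ge\frac12|Q'|$.

Fix $y\in G_n$ and let $i:=i_n(y)$. If $y'\in G_n$ and $i_n(y')=i$, then
$y'\in\Ga(t_i)\setminus\Ga(t_{i-1})$. If $i_n(y')>i$, then $y'\notin\Ga(t_i)$,
and $|[v_i](y')|>1/4$ by \eqref{equi}. Since $q_i$ is the jump part of $Dv_i$ on
$M\setminus\Ga(t_i)$, we obtain
$$|\{y'\in G_n:i_n(y')\ge i_n(y)\}|\le
\hn(\Ga(t_i)\setminus\Ga(t_{i-1}))+4\|q_i\|_1\le4\omega_n(y)\,.$$
By symmetry in $y$ and $y'$ this gives
$\frac12|G_n|^2\le4\int_Y\omega_n\,dy$. The right hand side tends to zero by
dominated convergence, which contradicts the lower bound on $|G_n|$.
\end{proof}

We now describe a single jump. For a jump time $t$ we write
$\Ga^\pm:=\Ga(t\pm)$, and we denote by $e^\pm$ the one-sided limits of $e$ at
$t$, with the same conventions at $0$ and $T$.

\begin{lemma}\label{jump}
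The pair $(e^-,\Ga^-)$ is stable, and there exists $v\in X(\Ga^+)$ such that
$(v,\eta,\Ga^+)$, with $\eta:=e^+-e^-$, is a competitor with zero cost. The
function $b(s):=\hn(\partial^*\{v>s\}\setminus\Ga^+)$ satisfies
\begin{equation}\label{slab}
\int_Ab\,ds\le2\,|\{v\in A\}|\qquad\hbox{for every interval }A\,.
\end{equation}
Moreover $\|D_{\Ga^+}v\|_1\le J+4(|\Om|J)^{1/2}$, where $J$ is the jump of $V$
at $t$.
\end{lemma}

\begin{proof}
Let $s_k\nearrow t$ and $t_k\searrow t$, with $s_k=0$ if $t=0$ and $t_k=T$ if
$t=T$. By Lemma~\ref{golab}(i) we have $\Ga(s_k)\to\Ga^-$ and
$\Ga(t_k)\to\Ga^+$. Theorem~\ref{transfer} gives the stability of $(e^-,\Ga^-)$.
We apply Theorem~\ref{lsc} to the increments from $S(s_k)$ to $S(t_k)$. Since
$\rho(s_k,t_k)\to0$, we obtain a function $v$ for which the cost is
non-positive, hence zero. Let $q:=D_{\Ga^+}v-\eta$. Then $\|q\|_1\le J$, and
$\|\eta\|^2\le16J$ by \eqref{eta}. This proves the last assertion.

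Let $a$ be given by Lemma~\ref{calc}(iii). The competitor
$(v-T_A(v),(1-a)\eta,\Ga^+)$ has non-negative cost. Subtracting the cost of
$(v,\eta,\Ga^+)$, and recalling that $|e^-|\le1$, we get
$$\int a\,d|q|\le\int_{\{v\in A\}}\big(|\eta|-\tfrac12|\eta|^2\big)\,dx\,.$$
Consequently
$$\int_Ab\,ds=\int a\,d|D_{\Ga^+}v|\le
\int_{\{v\in A\}}\big(2|\eta|-\tfrac12|\eta|^2\big)\,dx\le2\,|\{v\in A\}|\,.
\qedhere$$
\end{proof}

\begin{theorem}\label{finite}
If $d=2$, there are only finitely many jump times.
\end{theorem}

\begin{proof}
Suppose that there is an infinite sequence of distinct jump times. We apply
Lemma~\ref{jump} to the $n$-th one and omit the index $n$. Since the jumps of
$V$ are summable, $\gamma:=\int_\R b\,ds=\|D_{\Ga^+}v\|_1$ tends to zero as
$n\to\infty$. We shall prove that
\begin{equation}\label{levels}
|\{b>0\}|\le\tfrac12\qquad\hbox{for $n$ large.}
\end{equation}

This leads to a contradiction. Indeed, let $f:=T_{\{b>0\}}(v)$. By
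Lemma~\ref{calc}(iii) we have $D_{\Ga^+}f=D_{\Ga^+}v$, and by \eqref{levels} the
oscillation of $f$ is at most $1/2$. Hence $f\in X(\Ga^-)$, and the cost of the
competitor $(f,\eta,\Ga^-)$ for $(e^-,\Ga^-)$ is
$$|Df|(\Ga^+\setminus\Ga^-)-\hn(\Ga^+\setminus\Ga^-)\le
-\tfrac12\hn(\Ga^+\setminus\Ga^-)<0\,.$$

To prove \eqref{levels} we may assume $\gamma>0$. Let $L$ be the sum of the
images of $\hn\res\Sigma$ under the two traces of $v$. For a.e.\ $s_1<s_2$ with
$0\notin[s_1,s_2]$, the set $F:=\{s_1<v\le s_2\}$ is contained in $\Om$ and has
finite perimeter. At $\hn$-a.e.\ point of $\partial^*F\cap\Sigma$ one of the
traces of $v$ lies in $[s_1,s_2]$. Thus \eqref{slab} and the planar
isoperimetric inequality give
\begin{equation}\label{iso}
\int_{s_1}^{s_2}b\,ds\le\big(b(s_1)+b(s_2)+L([s_1,s_2])\big)^2
\end{equation}
whenever $s_1$ and $s_2$ lie outside a fixed null set.

Let $R:=4\sqrt\gamma$, and let $s$ be a Lebesgue point of $b$ with $b(s)>0$ and
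$|s|>R$. We claim that
\begin{equation}\label{max}
L([s-r,s+r])>r/8\qquad\hbox{for some }r\in(0,R]\,.
\end{equation}
If not, by \eqref{iso} the function $B(r):=\int_{s-r}^{s+r}b$ satisfies
$\sqrt B\le B'+r/8$ a.e.\ in $(0,R)$. For small $r$ we have $\sqrt B>r/4$,
because $b(s)>0$. As long as this inequality holds we have $B'\ge\frac12\sqrt B$,
so that $\sqrt B-r/4$ is non-decreasing. Hence the inequality persists up to
$r=R$. This gives $B(R)>R^2/16=\gamma$, which is impossible.

Next we show that $L$ concentrates near finitely many points. Let $\e>0$. By
Vitali's covering lemma we can cover $\Sigma$, up to a set of length $\e$, by
finitely many squares $Q$ as above, with $\hn(\Sigma\cap Q\setminus M)\le\e r$
and with the sum of the sides at most $C\hn(\Sigma)$. These squares do not
depend on $n$. In each of them we apply Lemma~\ref{trace} to the single function
$v$, with $\eta_1=0$ and $\xi_1=D_\Sigma v$, whose norm is at most $\gamma$. We
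obtain an integer $N$, depending on $\e$, with the following property: for every
$\delta>0$ and for $n$ large, there is a union $W$ of $N$ intervals of length
$2\delta$ such that $L(\R\setminus W)\le C\e$. Here $C$ depends only on
$\hn(\Sigma)$.

If $s$ satisfies \eqref{max} and ${\rm dist}(s,W)>R$, then the maximal function
of $L\res(\R\setminus W)$ is larger than $1/16$ at $s$. By the weak maximal
inequality these points form a set of measure at most $C\e$. Therefore
$$|\{b>0\}|\le2R+2N(\delta+R)+C\e\,.$$
Choosing first $\e$, then $\delta$, and finally $n$, we obtain \eqref{levels}.
\end{proof}

\begin{remark}\label{example}
Theorem~\ref{finite} fails for $d\ge3$. Write $x=(x_1,x')$, and let
$\Om:=(0,4)\times B'$, where $B'$ is the unit ball of $\R^{d-1}$. Fix a unit
vector $\xi\in\R^{d-1}$. For $j\ge1$ let $B'_j$ be the ball with centre
$2^{-j}\xi$ and radius $2^{-j-3}$. Let $g$ be a Lipschitz function equal to
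$g_j:=1+2^{-j}$ on $B'_j$, and let $w(t,x):=t\,g(x')\,x_1$, with $T=1$. The
initial crack consists of the lateral surfaces of the bars $(0,4)\times B'_j$
and of all of $\partial\Om$ except the ends of these bars. It has finite measure
because $d\ge3$.

We take $p(t)=0$, and $u(t)=0$, $e(t)=0$ outside the bars. In the $j$-th bar we
take $u(t)=w(t)$ and $e(t)=\nabla w(t)$ up to the time $t_j:=1/(\sqrt2\,g_j)$.
After this time the end $\{4\}\times B'_j$ belongs to the crack, and $u(t)$ and
$e(t)$ vanish in the bar. The elastic energy lost at time $t_j$ equals the area
of the new crack, so (c) holds.

To check (b) we slice a competitor in the direction $x_1$. Only the unbroken
bars can give a negative contribution to the cost. In such a bar $e$ is a
constant vector in the direction $x_1$, with $|e|^2\le1/2$. On a line which does
not meet the new crack, the derivative of $v$ has total integral zero, so the
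contribution of the line is non-negative because $|e|\le1$. On a line which
meets the new crack, the elastic terms contribute at least $-2|e|^2\ge-1$, and
the surface term contributes at least $1$. Thus we have a quasi-static evolution
with infinitely many jump times.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} Ambrosio L., Fusco N., Pallara D.: Functions of Bounded Variation
and Free Discontinuity Problems. Oxford University Press, Oxford, 2000.

\bibitem{BTBB} Brach S., Tann\'e E., Bourdin B., Bhattacharya K.: Phase-field
study of crack nucleation and propagation in elastic--perfectly plastic bodies.
{\it Comput. Methods Appl. Mech. Engrg.\/} {\bf 353} (2019), 44-65.

\bibitem{CF} Crismale V., Friedrich M.: Quasistatic evolution of cohesive-type
fracture. Preprint arXiv:2607.02261, 2026.

\bibitem{DDM} Dal Maso G., DeSimone A., Mora M.G.: Quasistatic evolution problems
for linearly elastic--perfectly plastic materials. {\it Arch. Ration. Mech.
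Anal.\/} {\bf 180} (2006), 237-291.

\bibitem{DFT} Dal Maso G., Francfort G.A., Toader R.: Quasistatic crack growth in
nonlinear elasticity. {\it Arch. Ration. Mech. Anal.\/} {\bf 176} (2005),
165-225.

\bibitem{DH} Dal Maso G., Heltai L.: A numerical study of the jerky crack growth
in elastoplastic materials with localized plasticity. {\it J. Convex Anal.\/}
{\bf 28} (2021), 535-548.

\bibitem{DT02} Dal Maso G., Toader R.: A model for the quasi-static growth of a
brittle fracture: existence and approximation results. Preprint
arXiv:math/0101089, 2001. An extended version appeared in {\it Arch. Ration.
Mech. Anal.\/} {\bf 162} (2002), 101-135. Our references are to the preprint.

\bibitem{DT10} Dal Maso G., Toader R.: Quasistatic crack growth in elasto-plastic
materials: the two-dimensional case. {\it Arch. Ration. Mech. Anal.\/} {\bf 196}
(2010), 867-906.

\bibitem{DT20} Dal Maso G., Toader R.: On the jerky crack growth in elastoplastic
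materials. {\it Calc. Var. Partial Differential Equations\/} {\bf 59} (2020),
Paper No.~107.

\bibitem{DT22a} Dal Maso G., Toader R.: A new space of generalised functions with
bounded variation motivated by fracture mechanics. {\it NoDEA Nonlinear
Differential Equations Appl.\/} {\bf 29} (2022), Paper No.~63.

\bibitem{DT22b} Dal Maso G., Toader R.: On the pure jump nature of crack growth
for a class of pressure-sensitive elasto-plastic materials. {\it Nonlinear
Anal.\/} {\bf 214} (2022), Paper No.~112539.

\bibitem{FeS} Feldman W.M., Stinson K.: Compactness for $GSBV^p$ via
concentration-compactness. Preprint, 2025.

\bibitem{FL} Francfort G.A., Larsen C.J.: Existence and convergence for
quasi-static evolution in brittle fracture. {\it Comm. Pure Appl. Math.\/}
{\bf 56} (2003), 1465-1500.

\bibitem{FM} Francfort G.A., Marigo J.-J.: Revisiting brittle fracture as an
energy minimization problem. {\it J. Mech. Phys. Solids\/} {\bf 46} (1998),
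1319-1342.

\bibitem{Fr} Friedrich M.: A compactness result in $GSBV^p$ and applications to
$\Gamma$-convergence for free discontinuity problems. {\it Calc. Var. Partial
Differential Equations\/} {\bf 58} (2019), Paper No.~86.

\bibitem{FS} Friedrich M., Solombrino F.: Quasistatic crack growth in
2d-linearized elasticity. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire\/}
{\bf 35} (2018), 27-64.

\bibitem{GP} Giacomini A., Ponsiglione M.: A $\Gamma$-convergence approach to
stability of unilateral minimality properties in fracture mechanics and
applications. {\it Arch. Ration. Mech. Anal.\/} {\bf 180} (2006), 399-447.

\bibitem{MR} Mielke A., Roub\'\i\v cek T.: Rate-Independent Systems. Theory and
Application. Springer, New York, 2015.

\end{thebibliography}
\end{document}
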